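\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{conjecture}{Conjecture}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\dw}{\,\boldsymbol{dw}}

\begin{document}

\title{Long Dirichlet polynomials and L\'evy's continuity theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bettin and Conrey deduced the mean square of the partial sums of $\zeta(s)^k$ from a conjecture on shifted moments. We give a short proof of their theorem, by showing that the mean square and the shifted moment are asymptotically the distribution function and the Fourier transform of the same positive measure. Only shifts of size $1/\log T$ are needed, with no uniformity and no rate of convergence, and the argument also gives a converse.
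\end{abstract}

\maketitle

\section{Introduction}

\subsection{Long Dirichlet polynomials and shifted moments}
Fix $k\in\N$. According to a conjecture of Keating and Snaith~\cite{KS},
\begin{equation}\label{mom}
\frac1T\int_0^T|\zeta(\tfrac12+it)|^{2k}\,dt\sim g_ka_k(\log T)^{k^2},\qquad T\to\infty,
\end{equation}
where
\[
a_k:=\prod_p\Big(1-\frac1p\Big)^{(k-1)^2}\sum_{j=0}^{k-1}\binom{k-1}{j}^2p^{-j},\qquad g_k:=\prod_{j=0}^{k-1}\frac{j!}{(k+j)!}.
\]
It is natural to ask how much of this moment comes from the terms $n\le N$ of the series $\zeta(s)^k=\sum_n d_k(n)n^{-s}$. For $N>0$ put
\[
E_N(t):=\sum_{n\le N}\frac{d_k(n)}{n^{1/2+it}}-\Res_{w=1}\frac{\zeta(w)^kN^{w-\frac12-it}}{w-\frac12-it},\qquad
\mathcal I_k(T,N):=\frac1T\int_0^T|E_N(t)|^2\,dt.
\]
The expected answer for $N=T^\alpha$ is a piecewise polynomial in $\alpha$. For $0\le r\le k$, let $\mathcal C_r$ be the product of $k$ positively oriented circles of radius $\frac12$, the first $r$ centred at $-1$ and the others at $0$. Write $\boldsymbol{dw}:=dw_1\cdots dw_k$ and
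\begin{gather*}
W_s(\boldsymbol w):=\frac1{k!\,(2\pi i)^k}\prod_{i\ne j}(w_i-w_j)\prod_{j=1}^kw_j^{-k}(w_j+s)^{-k},\\
P_{r,k}(\alpha):=\int_{\mathcal C_r}(w_1+\cdots+w_k+\alpha)^{k^2}\,W_1(\boldsymbol w)\dw,\\
M_k(\alpha):=\frac1{(k^2)!}\sum_{\substack{0\le r\le k\\ r<\alpha}}\binom krP_{r,k}(\alpha).
\end{gather*}
The following is Conjecture~1 of Bettin and Conrey~\cite{BC}.

\begin{conjecture}\label{c1}
For every $\alpha\in\R$,
\begin{equation}\label{main}
\lim_{T\to\infty}\frac{\mathcal I_k(T,T^\alpha)}{a_k(\log T)^{k^2}}=M_k(\alpha).
\end{equation}
For $r=0,\dots,k$, the limit has $r^2+(k-r)^2-1$ continuous derivatives near $\alpha=r$.
\end{conjecture}

The cases $k\le2$ are known, as is the range $\alpha<1$ (see~\cite{BC}). For results on longer polynomials under an additive divisor conjecture, see~\cite{HN}.

The shifted moments are described by the entire function
\[
\Phi_k(s):=\int_{R^k}e^{w_1+\cdots+w_k}\,W_s(\boldsymbol w)\dw,
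\]
where $R$ is a positively oriented circle enclosing $0$ and $-s$. We need only the following special case of the predictions of~\cite{CFKRS}.

\begin{conjecture}[Moments with small shifts]\label{c2}
For every fixed $u\in\R$,
\begin{equation}\label{small}
\lim_{T\to\infty}\frac1{a_kT(\log T)^{k^2}}\int_0^T\zeta\Big(\frac12+it+\frac{iu}{\log T}\Big)^k\zeta\Big(\frac12-it\Big)^k\,dt=\Phi_k(iu).
\end{equation}
\end{conjecture}

One has $\Phi_k(0)=g_k$, so the case $u=0$ is~\eqref{mom}.

\begin{theorem}\label{t1}
For each $k\ge1$, Conjecture~\ref{c2} implies Conjecture~\ref{c1}. Conversely, Conjecture~\ref{c1} and the case $u=0$ of~\eqref{small} together imply Conjecture~\ref{c2}.
\end{theorem}

This contains~\cite[Theorem~1]{BC}, where Conjecture~\ref{c1} is obtained from a stronger hypothesis. With $L:=\log T$, and after the substitution $w_j\to w_j/L$ in the main term, that hypothesis is
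\begin{equation}\label{large}
\begin{split}
&\frac1T\int_0^T\zeta(\tfrac12+it+s-z)^k\zeta(\tfrac12-it+z)^k\,dt\\
&\qquad=a_kL^{k^2}\Phi_k(sL)+O\big(L^{k^2-1+\eps}(1+\min(|s|,1)L)^{1-k^2/2}\big)
\end{split}
\end{equation}
for $|\Re s|,|\Re z|\le3/L$ and $|\Im s|,|\Im z|\ll T^{k/2+\eps}$. Taking $z=0$ and $s=iu/L$ gives~\eqref{small}.

There is a good reason to avoid large shifts. If~\eqref{large} held for shifts up to $T^{1+\eta}$ with $\eta>0$, we could average it over $s=0$, $z=-ijT$, $0\le j<J:=\lfloor T^\eta\rfloor$. The mean of $|\zeta(\frac12+it)|^{2k}$ on $[0,JT]$ would then be asymptotic to $g_ka_k(\log T)^{k^2}$, contradicting~\eqref{mom}. Thus for $k\ge2$ the formula~\eqref{large} cannot hold literally in the whole of the stated range. We make no use of this, and Conjecture~\ref{c2} is not affected by it.

\subsection{The method and earlier work}
The proof in~\cite{BC} squares a truncated Perron integral, inserts~\eqref{large}, and moves contours in the resulting $(k+2)$-fold integral. It treats separately the case $k=2$ (by an approximate functional equation), the range $\alpha>k$, and integer values of $\alpha$. A truncated Perron integral and polynomially large shifts are also used in the recent work~\cite{BCIS} on $(\zeta'/\zeta)^k$.

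We do not expand the square. Instead we restrict $\zeta(\frac12+it)^k$ to $[0,T]$ and consider the squared modulus of its inverse Fourier transform. This defines a positive measure whose Fourier transform is essentially the shifted moment. Truncating the Dirichlet series is essentially the orthogonal projection onto frequencies at most $\log N$, so $\mathcal I_k$ is essentially the distribution function of the same measure. L\'evy's continuity theorem then gives the result for all $\alpha$ at once. The only arithmetic inputs are standard: the second moment and polynomial growth of $\zeta$, the bound $d_k(n)\ll n^\eps$, and Dirichlet's estimate in the divisor problem.

Several ingredients come from earlier work. The use of Plancherel's theorem and positivity follows the spirit of the equivalences of Goldston and Montgomery~\cite{GM} and of Goldston, Gonek and Montgomery~\cite{GGM}, with our measure in the role of Montgomery's form factor; compare the heuristic remark in~\cite[\S1.1]{BCIS}. For random unitary matrices the corresponding relations are exact, by rotation invariance (\cite[\S4]{KRRR}, \cite[\S3]{BC}), and the limiting density was studied through its Fourier transform in~\cite{BGR}. The first half of Proposition~\ref{p1} is a variant of~\cite[\S12.5]{Tit}. In Section~\ref{poly}, the splitting of the contour and the count of orders of vanishing follow~\cite{KRRR,BC}, though we assume no result from those papers. The variances in short intervals and in arithmetic progressions, also studied in~\cite{BC}, are not considered here.

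\section{The proof of the theorem}

Let $\|\cdot\|$ be the norm of $L^2(\R)$ and let $\hat f(t):=\int_\R f(y)e^{-ity}\,dy$, extended to $L^2(\R)$ as usual. Implied constants may depend on $k$. We write
\[
F(t):=\zeta(\tfrac12+it)^k,\qquad L:=\log T,\qquad V:=a_kTL^{k^2},\qquad \kappa:=\tfrac12(k^2-1),
\]
and note that $F(-t)=\overline{F(t)}$. Both halves of the theorem assume the case $u=0$ of~\eqref{small}, so throughout this section we suppose that
\begin{equation}\label{hyp}
\int_0^T|F(t)|^2\,dt=(\Phi_k(0)+o(1))V.
\end{equation}
We begin with the normalised error term in the divisor problem,
\[
h(y):=e^{-y/2}\Delta(e^y),\qquad \Delta(x):=\sum_{n\le x}d_k(n)-\Res_{w=1}\frac{\zeta(w)^kx^w}{w}\quad(x>0).
\]

\begin{proposition}\label{p1}
We have $h\in L^2(\R)$ and $\hat h(t)=F(t)/(\frac12+it)$. Moreover, $h(y)\ll(1+|y|)^\kappa$ for all $y\in\R$.
\end{proposition}

\begin{proof}
Let $g\in C_c^\infty(\R)$. The entire function $\tilde g(s):=\int_\R g(y)e^{(s-1/2)y}\,dy$ decays rapidly in vertical strips, and Mellin inversion gives
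\[
\int_\R g(y)e^{-y/2}\sum_{n\le e^y}d_k(n)\,dy=\frac1{2\pi i}\int_{2-i\infty}^{2+i\infty}\zeta(s)^k\tilde g(s)\frac{ds}s.
\]
Moving the line to $\Re s=\frac12$ and subtracting the residue at $s=1$, we get
\[
\int_\R g(y)h(y)\,dy=\frac1{2\pi}\int_\R\frac{F(t)}{\frac12+it}\,\hat g(-t)\,dt.
\]
By~\eqref{hyp}, $F(t)/(\frac12+it)$ lies in $L^2(\R)$. As $g$ is arbitrary, Parseval's formula shows that $h$ is its inverse Fourier transform.

For $y\le1$ the pointwise bound follows from the trivial estimate $\Delta(x)\ll x(1+|\log x|)^{k-1}$. For $k\le2$ it follows from $\Delta(x)\ll\sqrt x$, which is trivial if $k=1$ and is Dirichlet's estimate if $k=2$. So let $k\ge3$ and $x:=e^y>e$. By H\"older's inequality, the second moment of $\zeta$ and~\eqref{hyp}, for $U\ge2$ we have
\begin{equation}\label{holder}
\begin{split}
\int_0^U|F(t)|\,dt&\le\bigg(\int_0^U|\zeta(\tfrac12+it)|^2\,dt\bigg)^{\frac k{2k-2}}\bigg(\int_0^U|F(t)|^2\,dt\bigg)^{\frac{k-2}{2k-2}}\\
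&\ll U(\log U)^{k(k-1)/2}.
\end{split}
\end{equation}
If $y\le v\le y+1/x$ then $x\le e^v\le x+2$, and so $h(v)=h(y)+O(1)$ because $d_k(n)\ll n^{1/4}$. Hence, by Parseval's formula and~\eqref{holder} on dyadic ranges,
\begin{align*}
h(y)=x\int_y^{y+1/x}h(v)\,dv+O(1)&\ll1+\int_\R\frac{|F(t)|}{1+|t|}\min\Big(1,\frac x{|t|}\Big)\,dt\\
&\ll y^{k(k-1)/2+1}.
\end{align*}
The last exponent is at most $\kappa$, since $k\ge3$.
\end{proof}

Now fix $\alpha\in\R$. Let $N:=T^\alpha$ and $\ell:=\log N=\alpha L$, and let $\chi$ be the indicator function of $(-\infty,\ell]$. The rule $\Pi\hat f:=\widehat{\chi f}$ defines an orthogonal projection $\Pi$ on $L^2(\R)$.

\begin{proposition}\label{p2}
Let $\phi\in C_c^\infty(\R)$ and $\phi_T(t):=\phi(t/T)$. Then, for $T\ge3$,
\[
\|\phi_TE_N-\Pi(\phi_TF)\|\ll_{\phi,\alpha}T^{1/2}L^\kappa\ll\sqrt{V/L}.
\]
\end{proposition}

\begin{proof}
Let $s=\frac12+it$. For $w$ near $1$ we have
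\[
\frac{N^{w-s}}{w-s}=\frac{N^w}wN^{-s}+s\int_0^N\frac{x^w}w\,x^{-s-1}\,dx.
\]
Combining this with partial summation, we find
\begin{equation}\label{partial}
E_N(t)=\Delta(N)N^{-s}+s\int_0^N\Delta(x)x^{-s-1}\,dx=h(\ell)N^{-it}+(\tfrac12+it)\,\widehat{\chi h}(t).
\end{equation}
By Proposition~\ref{p1}, the product of $h(\ell)N^{-it}$ and $\phi_T(t)$ has norm $O(T^{1/2}L^\kappa)$.

Let $\psi$ be the Schwartz function with $\hat\psi=\phi$, and put $K(v):=\frac12T\psi(Tv)+T^2\psi'(Tv)$, so that $\hat K(t)=(\frac12+it)\phi_T(t)$. Then $\phi_T$ times the last term of~\eqref{partial} is the Fourier transform of $K*(\chi h)$. By Proposition~\ref{p1}, $\Pi(\phi_TF)$ is the Fourier transform of $\chi\cdot(K*h)$. It therefore remains to bound the norm of the difference of these two functions, which is
\[
D(y):=\int_\R K(v)\,h(y-v)\big(\chi(y-v)-\chi(y)\big)\,dv.
\]
For given $v$, the last factor vanishes unless $y$ lies between $\ell$ and $\ell+v$. On this interval $h(y-v)\ll L^\kappa(1+|v|)^\kappa$. Minkowski's integral inequality now gives
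\[
\|D\|\ll L^\kappa\int_\R|K(v)|\,|v|^{1/2}(1+|v|)^\kappa\,dv\ll T^{1/2}L^\kappa.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{t1}}
Let $F_0$ be equal to $F$ on $[0,T]$ and to $0$ elsewhere. Define $f\in L^2(\R)$ by $\hat f=F_0$, and consider the finite positive measure
\[
d\nu_T(x):=\frac{2\pi L}V\,|f(Lx)|^2\,dx.
\]
By Plancherel's theorem,
\begin{equation}\label{planch}
\int_\R e^{-iux}\,d\nu_T(x)=\frac1V\int_\R F_0\Big(t+\frac uL\Big)\overline{F_0(t)}\,dt,\qquad
\nu_T\big((-\infty,\alpha]\big)=\frac{\|\Pi F_0\|^2}V.
\end{equation}
We claim that, for fixed real $u$ and $\alpha$,
\begin{align}
\frac1V\int_0^TF\Big(t+\frac uL\Big)\overline{F(t)}\,dt&=\int_\R e^{-iux}\,d\nu_T(x)+o(1),\label{A}\\
\frac1V\int_0^T|E_N(t)|^2\,dt&=\nu_T\big((-\infty,\alpha]\big)+o(1).\label{B}
\end{align}

Fix $0<\delta<\frac12$, and let $S$ be the set of points within $\delta T$ of $0$ or of $T$. By~\eqref{hyp}, for large $T$ we have $\|F_0\|^2\ll V$ and
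\begin{equation}\label{ends}
\int_S|F(t)|^2\,dt=(4\delta\Phi_k(0)+o(1))V\ll\delta V.
\end{equation}
For large $T$ and $t\in[0,T]$ we have $F(t+u/L)=F_0(t+u/L)$ unless $t+u/L\in S$. So~\eqref{planch},~\eqref{ends} and the Cauchy--Schwarz inequality give~\eqref{A} with error $O(\sqrt\delta)$.

Next, choose smooth functions $0\le\phi^-\le\mathbf 1_{[0,1]}\le\phi^+\le1$ which agree with $\mathbf 1_{[0,1]}$ except within $\delta$ of $0$ and $1$. By~\eqref{ends}, $\|\phi^\pm_TF-F_0\|\ll\sqrt{\delta V}$. Since $\Pi$ does not increase norms, Proposition~\ref{p2} shows that, for large $T$,
\[
\|\phi_T^\pm E_N\|=\|\Pi F_0\|+O(\sqrt{\delta V}),\qquad\text{so that}\qquad
\|\phi_T^\pm E_N\|^2=\|\Pi F_0\|^2+O(\sqrt\delta\,V).
\]
As $\int_0^T|E_N(t)|^2\,dt$ lies between $\|\phi_T^-E_N\|^2$ and $\|\phi_T^+E_N\|^2$, we obtain~\eqref{B} with error $O(\sqrt\delta)$. Since $\delta$ is arbitrary, the claim follows.

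Now assume Conjecture~\ref{c2}. By~\eqref{A}, the Fourier transforms of the finite positive measures $\nu_T$ converge pointwise to the continuous function $\Phi_k(iu)$. L\'evy's continuity theorem (\cite[\S XV.3]{Fel}, after dividing by the total mass) states that in this situation $\nu_T$ converges weakly to a finite measure $\nu$ with Fourier transform $\Phi_k(iu)$. By Proposition~\ref{p3} below and the uniqueness of Fourier transforms, $d\nu=M_k'(x)\,dx$. This measure has no atoms, so
\[
\nu_T\big((-\infty,\alpha]\big)\longrightarrow\nu\big((-\infty,\alpha]\big)=M_k(\alpha)\qquad\text{for every }\alpha\in\R.
\]
By~\eqref{B}, this is~\eqref{main}. The smoothness assertion is part of Proposition~\ref{p3}.

Conversely, assume Conjecture~\ref{c1} and~\eqref{hyp}. By~\eqref{B}, the distribution functions of the $\nu_T$ tend to $M_k$, and by~\eqref{hyp} their total masses tend to $\Phi_k(0)=M_k(k)$. Hence $\nu_T$ converges weakly to $M_k'(x)\,dx$, and~\eqref{small} follows from~\eqref{A} and Proposition~\ref{p3}.\qed

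\section{The piecewise polynomials}\label{poly}

It remains to relate the two explicit functions $M_k$ and $\Phi_k$. No hypothesis on $\zeta$ is involved.

\begin{proposition}\label{p3}
The function $M_k$ is continuous, vanishes on $(-\infty,0]$ and is constant on $[k,\infty)$. For $r=0,\dots,k$ it has $r^2+(k-r)^2-1$ continuous derivatives near $r$. Moreover,
\[
\Phi_k(s)=\int_0^ke^{-sx}M_k'(x)\,dx,\qquad s\in\C.
\]
\end{proposition}

\begin{proof}
For $0\le r\le k$ and $m\ge0$ let
\[
b_{r,m}:=\frac1{m!}\int_{\mathcal C_r}(w_1+\cdots+w_k+r)^m\,W_1(\boldsymbol w)\dw.
\]
Shrink all the circles to radius $\rho$. Then $w_1+\cdots+w_k+r\ll\rho$, and $w_i-w_j\ll\rho$ whenever the two circles have the same centre. Hence
\[
b_{r,m}\ll_m\rho^{m}\cdot\rho^{r(r-1)+(k-r)(k-r-1)}\cdot\rho^{-k^2}\cdot\rho^k=\rho^{m-2r(k-r)}.
\]
Letting $\rho\to0$ shows that $b_{r,m}=0$ for $m>2r(k-r)$. By the binomial theorem,
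\begin{equation}\label{expand}
\frac{P_{r,k}(\alpha)}{(k^2)!}=\sum_{m=0}^{2r(k-r)}b_{r,m}\frac{(\alpha-r)^{k^2-m}}{(k^2-m)!}.
\end{equation}
Every exponent here is at least $r^2+(k-r)^2\ge1$, which proves the continuity and the smoothness of $M_k$. It vanishes on $(-\infty,0]$ by definition.

Let $s>0$. In the definition of $\Phi_k(s)$ substitute $w_j\to sw_j$, and split each contour into two circles, about $-1$ and $0$. The integrand is symmetric, so
\begin{align*}
\Phi_k(s)&=s^{-k^2}\sum_{r=0}^k\binom kr\int_{\mathcal C_r}e^{s(w_1+\cdots+w_k)}\,W_1(\boldsymbol w)\dw\\
&=\sum_{r=0}^k\binom kr\sum_{m=0}^{2r(k-r)}b_{r,m}\,\frac{e^{-rs}}{s^{k^2-m}}=\int_0^\infty e^{-sx}M_k'(x)\,dx.
\end{align*}
The last step uses~\eqref{expand} and the formula $\int_r^\infty e^{-sx}\frac{(x-r)^{n-1}}{(n-1)!}\,dx=e^{-rs}s^{-n}$ for $n\ge1$.

On $(k,\infty)$ the function $M_k'$ is a polynomial. This polynomial must be zero, because $\Phi_k(s)$ stays bounded as $s\to0^+$. So the integral may be restricted to $[0,k]$. Both sides are then entire, and the identity holds for all $s\in\C$.
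\end{proof}

\end{document}
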